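# A predictive two-doublet Higgs sector for quark-lepton symmetric models

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Levin and Volkas showed that, in quark-lepton symmetric models with two Higgs doublets, the flavour-changing neutral couplings of the down quarks are proportional to the neutrino Dirac mass matrix. This suppression needs unexplained tiny Dirac masses, and the couplings of the up quarks and charged leptons depend on unknown mixing matrices. We show that one further $Z_2$ symmetry, with a second pair of colour triplet scalars, removes both limitations. The neutral Higgs bosons then conserve down-quark flavour exactly at tree level, with see-saw neutrinos. All flavour-changing neutral Higgs couplings of the up quarks and charged leptons are fixed by the six masses of these particles. The masses can be reproduced if and only if

$$m_em_\mu\le m_um_c\le m_em_\tau\le m_um_t\le m_\mu m_\tau\le m_cm_t ,$$

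and the data satisfy this chain at the relevant scales. We prove a uniqueness result for the construction and give a Higgs potential with the required global minimum. The limit on $\tau\to3\mu$ places the second doublet above about 3 TeV.

## 1. Introduction

A symmetry broken far above the electroweak scale is most useful when it leaves relations among measurable quantities. Discrete quark-lepton (q-$\ell$) symmetry [1] is an example. It is based on the gauge group

$$G_{q\ell}=\mathrm{SU}(3)_\ell\otimes \mathrm{SU}(3)_q\otimes \mathrm{SU}(2)_L\otimes \mathrm U(1)_X .\tag{1}$$

Leptonic colour $\mathrm{SU}(3)_\ell$ gives each lepton two exotic partners, the liptons. These become heavy at a scale $\Lambda$, where $\mathrm{SU}(3)_\ell\otimes\mathrm U(1)_X$ breaks to $\mathrm{SU}(2)'\otimes\mathrm U(1)_Y$. With one electroweak doublet the resulting relations are too strong, since each charged lepton has the mass of an up-type quark.

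Levin and Volkas [2] studied the two-doublet theory, which avoids this. They found that the flavour-changing neutral Higgs couplings of each fermion are proportional to the mass matrix of its q-$\ell$ partner. For very light Dirac neutrinos, the down-quark couplings are therefore negligible. Their paper records three limitations:

- The smallness of the Dirac masses is unexplained, and the suppression is lost if the see-saw mechanism is used.
- The up-quark and charged-lepton couplings can be estimated only by guessing their mixing matrices.
- The theory says nothing about fermion masses. They asked for a Higgs sector that makes correct mass predictions.

Lassig and Volkas [3] extended the phenomenology, again with assumed mixing matrices. The analogous two-doublet theory obtained from Pati-Salam unification also contains unknown mixing matrices [4]. Other authors have treated the mass problem by mixing the leptons with heavy states, which introduces new mass parameters [5]. The collider signals of the heavy sector were examined in Ref. [6].

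In this paper we address all three limitations with two doublets and no new fermions. Our starting point is that the neutrino Dirac mass matrix need not be small. It is enough for it to be proportional to the down-quark mass matrix, and a symmetry can enforce this.

Several ingredients are familiar. Coupling the down quarks to one doublet is natural flavour conservation [7]. Giving one right-handed up quark its own doublet is the pattern of variant axion models [8], and a muon coupled to a doublet with a very small vacuum expectation value (VEV) appears in Ref. [9]. In those theories the flavour-changing couplings are either free or absent. Flavour-changing couplings fixed by measured quantities first appeared in Ref. [10], where the quantities are the quark masses and the Kobayashi-Maskawa (KM) matrix. What is new here, to our knowledge, is that q-$\ell$ symmetry fixes them through masses alone, and at the same time yields successful mass inequalities.

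Section 2 reviews the two-doublet sector, defines our modification and shows in what sense it is unique. Section 3 treats (i) the Higgs potential, (ii) the fermion masses and Yukawa couplings, and (iii) the phenomenology. Section 4 concludes.

## 2. Higgs sectors and down-quark flavour

### 2.1 The general two-doublet sector

We use left-handed Weyl fields. A generation consists of

$$\begin{aligned}
&Q\sim(1,3,2)(1/3),&&u^c\sim(1,\bar3,1)(-4/3),&&d^c\sim(1,\bar3,1)(2/3),\\
&F\sim(3,1,2)(-1/3),&&E^c\sim(\bar3,1,1)(4/3),&&N^c\sim(\bar3,1,1)(-2/3).
\end{aligned}\tag{2}$$

Higgs sector B of Ref. [2] contains two doublets, which we write as $H_{1,2}\sim(1,1,2)(1)$, and the triplets $\chi_q\sim(1,3,1)(-2/3)$ and $\chi_\ell\sim(3,1,1)(2/3)$. Higgs sector C adds the sextets $\Delta_q\sim(1,6,1)(-4/3)$ and $\Delta_\ell\sim(6,1,1)(4/3)$ needed for the see-saw mechanism.

To treat the sectors $s=q,\ell$ together, define

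$$(\psi,A,B,\Phi_a)_q=(Q,u^c,d^c,H_a),\qquad
(\psi,A,B,\Phi_a)_\ell=\Big(i\tau_2F,\,E^c,\,N^c,\,\sum_bS_{ab}H_b^*\Big),\tag{3}$$

where $S$ is unitary. Up to signs, q-$\ell$ symmetry interchanges these two lists. It also interchanges the triplets, the sextets and the two sets of gluons, and it charge-conjugates the $\mathrm{SU}(2)_L\otimes\mathrm U(1)_X$ gauge fields. Models 1 and 2 of Ref. [2] have antisymmetric and symmetric $S$ respectively.

The Yukawa Lagrangian is $\mathcal L_q+\mathcal L_\ell$, with

$$-\mathcal L_s=\sum_a\big[(\psi\cdot\Phi_a)Y_aA+(\Phi_a^\dagger\psi)Z_aB\big]
+\tfrac12\psi h_L\psi\,\chi+Ah_RB\,\chi^*+\tfrac12BfB\,\Delta+\mathrm{H.c.}\tag{4}$$

Here $\psi\cdot\Phi=\psi_1\Phi_2-\psi_2\Phi_1$, and the triplet terms are contracted with the colour $\epsilon$ tensor. The $3\times3$ matrices $Y_a,Z_a,h_L,h_R,f$ are the same in both sectors.

Take for the moment the doublet basis in which only $H_1$ has a VEV, $u\simeq174$ GeV. The down-quark and neutrino Dirac mass matrices are then $M_d=uZ_1$ and $M_\nu=-u(S_{11}^*Z_1+S_{21}^*Z_2)$. The second doublet therefore couples to down quarks through

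$$Z_2=-\frac{M_\nu+S_{11}^*M_d}{S_{21}^*\,u}.\tag{5}$$

This is the result of Ref. [2]. That paper makes $Z_2$ flavour-diagonal by taking $M_\nu\simeq0$. We shall instead obtain $M_\nu\propto M_d$.

### 2.2 Higgs sector D

We return to a general doublet basis and take $S=\tau_1$, so that $(\Phi_1,\Phi_2)_\ell=(H_2^*,H_1^*)$. We add a second pair of triplets $\chi'_{q,\ell}$, with the quantum numbers of $\chi_{q,\ell}$.

Let $\Pi=\mathrm{diag}(1,0,0)$ act on the generation index of $u^c$ and $E^c$. We impose the $Z_2$ symmetry

$$P:\qquad H_2,\quad \Pi u^c,\quad \Pi E^c,\quad F,\quad \chi'_q,\quad \chi'_\ell\qquad\text{change sign},\tag{6}$$

with all other fields unchanged. The q-$\ell$ conjugate of $P$ equals $P$ times the element $-1$ of $\mathrm{SU}(2)_L$, so the two symmetries imply no further constraint.

The most general invariant Yukawa Lagrangian is

$$\begin{aligned}
-\mathcal L_s={}&(\psi\cdot\Phi_1)\,Y(1-\Pi)A+(\psi\cdot\Phi_2)\,Y\Pi A+(\Phi_1^\dagger\psi)ZB\\
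&+\tfrac12\psi h_L\psi\,\chi+A\big[(1-\Pi)\chi^*+\Pi\chi'^*\big]h_RB+\tfrac12BfB\,\Delta+\mathrm{H.c.}
\end{aligned}\tag{7}$$

Let $\langle H_a^0\rangle=u_a>0$, with $u_1^2+u_2^2=u^2$, and put $r=u_2/u_1$. Phases of the VEVs, if present, can be absorbed into the fermion fields. The mass matrices are

$$M_u=u_1Y\big[(1-\Pi)+r\Pi\big],\qquad M_e=u_1Y\big[r(1-\Pi)+\Pi\big],\qquad M_d=u_1Z,\qquad M_\nu=-u_2Z .\tag{8}$$

Only $H_1^0$ couples to $d_Ld^c$, and its coupling is $M_d/u_1$. This proves our first result.

**Result 1.** *For any Higgs potential and any Majorana couplings $f$, the tree-level couplings of all neutral Higgs bosons to down quarks are flavour-diagonal. Moreover,*

$$M_\nu=-rM_d,\qquad M_e=M_u\big[r(1-\Pi)+r^{-1}\Pi\big].\tag{9}$$

Taking the determinant of the second relation gives

$$r=\frac{m_em_\mu m_\tau}{m_um_cm_t},\tag{10}$$

with the masses evaluated at $\Lambda$. We shall find $r\simeq2\times10^{-3}$.

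No large Yukawa coupling is needed for this. Equation (8) gives $\|Y(1-\Pi)\|\le m_t/u_1$ and $\|Y\Pi\|\le m_\tau/u_1$, where $\|\cdot\|$ denotes the largest singular value.

### 2.3 Uniqueness

**Result 2.** *Consider the doublet couplings of Eq. (4), with any unitary $S$, and suppose that the down quarks couple to a single doublet. Suppose also that the theory has a unitary symmetry $P$, commuting with the gauge group, which has distinct eigenvalues on the two doublets and multiplies the three $Q$'s by a common phase. If the charged fermions are all massive, and the charged-lepton masses are not proportional to the up-quark masses, then $M_e$ and $M_u$ are related as in Eq. (9) with $\Pi$ of rank one. In addition, one pair of triplets cannot make all the liptons heavy.*

To prove this, note that $P$ maps the down-quark Yukawa term to itself. The doublet appearing in that term is therefore an eigenvector of $P$. Work in the doublet basis of eigenvectors. The neutrino Yukawa term contains only the q-$\ell$ image of the same doublet, so this image must be an eigenvector too. Hence $S$ is diagonal or antidiagonal.

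Now diagonalize $P$ on the $u^c$ fields. Because the $Q$'s share one phase and the doublets do not, each $u^c$ couples to at most one doublet. Because no up quark is massless, each couples to exactly one.

If $S$ is diagonal, the columns of $M_e$ and $M_u$ differ only by phases, and the two spectra coincide. So $S$ is antidiagonal. Up to a phase, each column of $M_e$ is then the corresponding column of $M_u$ multiplied by $|u_2/u_1|$ or by $|u_1/u_2|$. If the three factors were equal, the spectra would be proportional. Thus two columns belong to one doublet, which we name $H_1$, and one column belongs to the other. Absorbing the phases into $E^c$ gives the relation in Eq. (9).

Finally, $M_d$ is invertible, so the three $d^c$'s share one eigenvalue of $P$. A single triplet can then couple to the $u^c$'s of only one eigenvalue, and $h_R$ has rank at most two. The same matrix supplies the $E^cN^c$ lipton masses, so at least one lipton receives no mass at $\Lambda$. This completes the proof.

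The only remaining choice for the doublet couplings is the doublet used by the down quarks. Using $H_2$ would require a bottom Yukawa coupling $m_b/(ru)\simeq6$ at 100 TeV, so perturbativity selects $H_1$, as in Eq. (7).

## 3. Study of Higgs sector D

### 3.1 The Higgs potential

We need the VEVs

$$\langle\chi_\ell\rangle=v\,\hat e,\qquad\langle\chi'_\ell\rangle=v'\hat e,\qquad\langle\Delta_\ell\rangle\propto\hat e\otimes\hat e,\qquad\langle H_2\rangle=r\langle H_1\rangle,\tag{11}$$

where $\hat e$ is a unit vector in leptonic colour space. The scalars carrying quark colour must have zero VEV.

As in Ref. [2], we write the potential as a sum of non-negative terms. With $N_s=|\chi_s|^2+|\chi_s'|^2$, take

$$\begin{aligned}
V={}&\lambda_1\big(|\chi_q|^2+|\chi_\ell|^2-v^2\big)^2+\lambda_2\big(|\chi'_q|^2+|\chi'_\ell|^2-v'^2\big)^2+\lambda_3N_qN_\ell\\
&+\lambda_4\sum_s\Big[|\chi_s|^2|\chi_s'|^2-(\mathrm{Re}\,\chi_s^\dagger\chi_s')^2\Big]+\lambda_5\sum_s\big|\mu_0\Delta_s-\chi_s\otimes\chi_s\big|^2\\
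&+\lambda_6\big(|H_1|^2+|H_2|^2-u^2\big)^2+\lambda_7\sum_s\big|\chi_s\otimes\Phi_{1s}-k\,\chi'_s\otimes\Phi_{2s}\big|^2 ,
\end{aligned}\tag{12}$$

with all parameters positive. This potential is renormalizable and respects both discrete symmetries.

**Result 3.** *Up to symmetry transformations, Eq. (11) with $r=kv'/v$ is the only global minimum of $V$. The only massless scalars are the eight eaten Goldstone bosons.*

Since $V\ge0$, it suffices to solve $V=0$. The terms act as follows:

1. The $\lambda_3$ term forces the triplets of one sector to vanish. We call that sector $q$.
2. The $\lambda_1$ and $\lambda_2$ terms give $|\chi_\ell|=v$ and $|\chi'_\ell|=v'$.
3. The $\lambda_4$ term is a Gram determinant in $\mathbb R^6$, and gives $\chi'_\ell=\pm(v'/v)\chi_\ell$. We use $P$ to choose the plus sign.
4. The $\lambda_5$ term gives $\Delta_q=0$ and $\Delta_\ell=\chi_\ell\otimes\chi_\ell/\mu_0$.
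5. The $\lambda_7$ term gives $H_2=(kv'/v)H_1$, and the $\lambda_6$ term fixes the common normalization.

This is Eq. (11), and the unbroken group is $\mathrm{SU}(2)'\otimes\mathrm{SU}(3)_q\otimes\mathrm U(1)_Q$.

A massless fluctuation must annul the quadratic part of every term, and so must satisfy the linearized versions of the same conditions. That leaves the five directions tangent to $|\chi_\ell|=v$ and the three tangent to $|H_1|=u_1$. All eight are gauge directions, which proves Result 3.

Equation (12) is not the most general allowed potential. However, its minimum is non-degenerate. By the implicit function theorem, it persists as a local minimum with the same unbroken group when the other allowed terms are added with small enough coefficients.

The physical doublets are

$$h=(u_1H_1+u_2H_2)/u,\qquad H=(u_1H_2-u_2H_1)/u .\tag{13}$$

At quadratic order, $h$ occurs only in the $\lambda_6$ term, and no other field occurs there. Its physical component is thus a mass eigenstate with Standard Model couplings. The $\lambda_7$ term gives all components of $H$ the mass

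$$m_H^2=\lambda_7v^2(1+r^2),\tag{14}$$

up to mixing with the leptonic triplets that is suppressed by $u_2/v$.

The liptons have mass matrices $vh_L$ and $[v(1-\Pi)+v'\Pi]h_R$, both of which can have full rank.

### 3.2 Fermion masses and Yukawa couplings

Define

$$(a_1,a_2,a_3)=(m_u^2,m_c^2,m_t^2),\qquad (b_1,b_2,b_3)=(m_e^2,m_\mu^2,m_\tau^2)/r^2 ,\tag{15}$$

with $r$ given by Eq. (10). We assume $r<1$, and that each triple is positive and strictly increasing, as observed.

In the up-quark mass basis we write $\Pi=nn^\dagger$, and in the charged-lepton mass basis we write $\Pi=\tilde n\tilde n^\dagger$. The vectors $n$ and $\tilde n$ have unit length.

**Result 4.** *Equation (8) can reproduce the six masses if and only if*

$$m_em_\mu\le m_um_c\le m_em_\tau\le m_um_t\le m_\mu m_\tau\le m_cm_t .\tag{16}$$

*When it does,*

$$|n_i|^2=\frac{r^4}{1-r^4}\,\frac{\prod_j(b_j-a_i)}{a_i\prod_{k\ne i}(a_k-a_i)},\qquad
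|\tilde n_j|^2=\frac{1}{1-r^4}\,\frac{\prod_i(b_j-a_i)}{b_j\prod_{k\ne j}(b_k-b_j)} .\tag{17}$$

The proof uses the standard theory of rank-one modifications of a Hermitian matrix [11]. Put $\kappa=r^{-4}-1>0$. Equation (9) gives

$$r^{-2}M_eM_e^\dagger=M_uM_u^\dagger+\kappa\,(M_un)(M_un)^\dagger .\tag{18}$$

Adding a positive rank-one matrix produces interlacing eigenvalues, so

$$a_1\le b_1\le a_2\le b_2\le a_3\le b_3 .\tag{19}$$

Now insert Eq. (10). For example, $b_1\le a_2$ reads $m_e\le rm_c$, which is $m_um_t\le m_\mu m_\tau$. In the same way, the five inequalities in Eq. (19), read from left to right, are those of Eq. (16) read from right to left. This proves necessity.

The characteristic polynomial of Eq. (18) is

$$\prod_j(z-b_j)=\prod_i(z-a_i)\left[1-\kappa\sum_i\frac{a_i|n_i|^2}{z-a_i}\right].\tag{20}$$

Setting $z=a_i$ gives the first formula in Eq. (17). Equation (9) also gives

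$$M_uM_u^\dagger=r^{-2}M_e\big[1-(1-r^4)\Pi\big]M_e^\dagger .$$

So the same argument applies with $a\leftrightarrow b$ and $\kappa\to-(1-r^4)$, and this gives the second formula.

For sufficiency, assume Eq. (19). In the first formula of Eq. (17), the numerator has $i-1$ non-positive factors and the denominator has $i-1$ negative ones. The right-hand side is therefore non-negative, and we may use it to define $n_i\ge0$.

Equation (20) then holds, because its two sides are monic cubics that agree at the three points $a_i$. Evaluating it at $z=0$ gives

$$1+\kappa|n|^2=\frac{b_1b_2b_3}{a_1a_2a_3}=r^{-4},$$

so $|n|=1$. Hence $\Pi=nn^\dagger$ is a projector, and the choice

$$Y=u_1^{-1}\,\mathrm{diag}(m_u,m_c,m_t)\,\big[(1-\Pi)+r^{-1}\Pi\big]$$

reproduces all six masses. A rotation of $u^c$ and $E^c$ restores $\Pi=\mathrm{diag}(1,0,0)$. This completes the proof.

The other fermion data impose no further condition. The matrix $Z$ is arbitrary, so it accommodates the down-quark masses and the KM matrix. Any invertible light-neutrino mass matrix $M_{\rm light}$ results from the see-saw with

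$$f\langle\Delta_\ell\rangle=-M_\nu^TM_{\rm light}^{-1}M_\nu .\tag{21}$$

The largest entry is typically $(rm_b)^2/(0.05\ \mathrm{eV})$, which is a few hundred TeV.

We now write the couplings of the heavy neutral field as

$$-\mathcal L=H^0\,u_L\rho_uu^c+H^{0*}d_L\rho_dd^c+H^{0*}e_L\rho_ee^c+\mathrm{H.c.}\tag{22}$$

Inserting Eq. (13) into Eq. (7) and using Eq. (8) gives

$$\rho_u=\frac{M_u}{u}\big[r^{-1}\Pi-r(1-\Pi)\big],\qquad
\rho_e=\frac{M_e}{u}\big[r^{-1}(1-\Pi)-r\Pi\big],\qquad
\rho_d=-r\frac{M_d}{u}.$$

In the mass bases, opposite rephasings of each left-handed field and its singlet partner leave the masses real and make $n$ and $\tilde n$ non-negative. With $y_f=m_f/u$, we obtain the following.

**Result 5.** *The neutral couplings in the mass basis are*

$$\begin{aligned}
(\rho_d)_{ij}&=-r\,y_{d_i}\delta_{ij},\\
(\rho_u)_{ij}&=y_{u_i}\big[(r+r^{-1})\,n_in_j-r\,\delta_{ij}\big],\\
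(\rho_e)_{ij}&=y_{e_i}\big[r^{-1}\delta_{ij}-(r+r^{-1})\,\tilde n_i\tilde n_j\big],
\end{aligned}\tag{23}$$

*where $r$, $n$ and $\tilde n$ are the functions of the masses given in Eqs. (10) and (17). No mixing angle is left free.*

The two relative phases removed from $n$ reappear in the charged-current couplings. They are free parameters, and matter when $H$ exchange interferes with $W$ exchange.

### 3.3 Phenomenology

#### 3.3.1 The mass inequalities

Equation (16) applies at $\Lambda$. We start from the $\overline{\rm MS}$ values at $M_Z$ in Ref. [12]:

$$\begin{gathered}
y_u=7.04\times10^{-6},\qquad y_c=3.56\times10^{-3},\qquad y_t=0.967,\\
y_e=2.777\times10^{-6},\qquad y_\mu=5.850\times10^{-4},\qquad y_\tau=9.938\times10^{-3},\\
(g_1,g_2,g_3)=(0.4612,\ 0.6510,\ 1.2123).
\end{gathered}$$

The largest errors, about 2%, are on $y_u$ and $y_c$.

We use the closed-form solution of the one-loop Standard Model renormalization group equations, keeping the gauge and top couplings. Put $L=\ln(\Lambda/M_Z)$ and $R_i=(1-\beta_ig_i^2L/8\pi^2)^{-1}$, where $\beta_i=(41/10,-19/6,-7)$. Define

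$$\xi_q=R_3^{4/7}R_2^{27/76}R_1^{-17/164},\qquad \xi_\ell=R_2^{27/76}R_1^{-45/164},\qquad
\zeta=1-\frac{9y_t^2(M_Z)}{16\pi^2}\int_0^L\xi_q^2\,dL' .\tag{24}$$

Then $y_t$ scales by $\xi_q\zeta^{-1/2}$, the couplings $y_{u,c}$ scale by $\xi_q\zeta^{-1/3}$, and the lepton couplings scale by $\xi_\ell\zeta^{-1/3}$.

The three tightest inequalities in Eq. (16) are $I_{1,2,3}\le1$, where

$$I_1=\frac{m_um_t}{m_\mu m_\tau},\qquad I_2=\frac{m_um_c}{m_em_\tau},\qquad I_3=\frac{m_em_\mu}{m_um_c}.\tag{25}$$

| $\Lambda$ | $\xi_q$ | $\xi_\ell$ | $\zeta$ | $I_1$ | $I_2$ | $I_3$ | $10^3r$ |
|---|---|---|---|---|---|---|---|
| $M_Z$ | 1 | 1 | 1 | 1.17 | 0.91 | 0.065 | 0.67 |
| 1 TeV | 0.842 | 0.979 | 0.893 | 0.88 | 0.67 | 0.088 | 1.03 |
| 10 TeV | 0.737 | 0.959 | 0.817 | 0.71 | 0.54 | 0.110 | 1.42 |
| $10^2$ TeV | 0.658 | 0.940 | 0.757 | 0.60 | 0.445 | 0.132 | 1.85 |
| $10^3$ TeV | 0.596 | 0.921 | 0.709 | 0.52 | 0.38 | 0.155 | 2.32 |

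The ratios for the other two inequalities stay below 0.01. *All five inequalities therefore hold from 1 TeV to $10^3$ TeV.*

The test is not an empty one, since the chain fails at $M_Z$. For $\Lambda=100$ TeV, fixing the other five masses confines the up-quark mass to

$$0.29\ \mathrm{MeV}\le m_u(2\ \mathrm{GeV})\le3.6\ \mathrm{MeV},\tag{26}$$

compared with the measured 2.16 MeV.

The order-one values of $I_1$ and $I_2$ have a simple meaning. From their definitions,

$$\frac{m_e}{m_c}=I_1r,\qquad \frac{m_\mu}{m_t}=I_2r,\qquad \frac{m_u}{m_\tau}=I_1I_2r .\tag{27}$$

Roughly speaking, the symmetry pairs $t$ with $\mu$, $c$ with $e$ and $\tau$ with $u$. In each pair the heavier particle takes its mass from $H_1$ and the lighter from $H_2$, so one small number accounts for three mass ratios.

#### 3.3.2 Tree-level flavour-changing processes

For $\Lambda=100$ TeV, Eq. (17) gives

$$n\simeq(1,\ 2.6\times10^{-3},\ 2.3\times10^{-5}),\qquad \tilde n\simeq(8.4\times10^{-4},\ 0.119,\ 0.993).$$

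With rows labelling the left-handed fermions, Eq. (23) becomes

$$\rho_e\simeq\begin{pmatrix}
1.5\times10^{-3}&-1.5\times10^{-7}&-1.3\times10^{-6}\\
-3.2\times10^{-5}&0.32&-0.038\\
-4.6\times10^{-3}&-0.65&0.078\end{pmatrix},\tag{28}$$

$$\rho_u\simeq\begin{pmatrix}
2.7\times10^{-3}&7.2\times10^{-6}&6.3\times10^{-8}\\
3.6\times10^{-3}&4.8\times10^{-6}&8.4\times10^{-8}\\
9.1\times10^{-3}&2.4\times10^{-5}&-1.4\times10^{-3}\end{pmatrix}.\tag{29}$$

The two large entries are approximately $\rho_{\mu\mu}=y_tI_2$ and $\rho_{\tau\mu}=-y_t\sqrt{1-I_2^2}$. Below we neglect the running of these couplings between $\Lambda$ and $m_H$.

Exchange of $H^0$ generates the operator $(\bar\mu_R\tau_L)(\bar\mu_L\mu_R)$ with coefficient $C=\rho_{\tau\mu}\rho_{\mu\mu}/m_H^2$. It also generates the operator of opposite chirality, with $\rho_{\mu\tau}$ in place of $\rho_{\tau\mu}$. For massless muons the two do not interfere, and each contributes a width $C^2m_\tau^5/6144\pi^3$. Hence

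$$B(\tau\to3\mu)=B(\tau\to e\nu\bar\nu)\,\frac{\rho_{\mu\mu}^2(\rho_{\tau\mu}^2+\rho_{\mu\tau}^2)}{32G_F^2m_H^4}
\simeq1.8\times10^{-6}\left(\frac{1\ \mathrm{TeV}}{m_H}\right)^4 .\tag{30}$$

The limit $B(\tau\to3\mu)<1.9\times10^{-8}$ at 90% confidence [13] then requires

$$m_H>3.1\ \mathrm{TeV}.\tag{31}$$

The bound becomes 3.6 TeV for $\Lambda=10$ TeV, and 2.7 TeV for $\Lambda=10^3$ TeV.

There is no tree-level neutral Higgs contribution to $K$, $B_d$ or $B_s$ mixing. For $D^0$–$\bar D^0$ mixing, the operator $(\bar c_Ru_L)(\bar c_Lu_R)$ has a coefficient of magnitude

$$\rho_{uc}\rho_{cu}/m_H^2\simeq2.6\times10^{-8}/m_H^2 .$$

Its phase relative to the Standard Model amplitude is free. For a large phase, limits on CP violation in charm mixing may be stronger than Eq. (31); we have not carried out that fit. Since $m_H$ is a free parameter, such limits do not affect Results 1–5.

#### 3.3.3 Loop effects

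Because $P$ is a symmetry of the full Lagrangian, the forbidden coupling $(H_2^\dagger Q)d^c$ needs no counterterm at any order. The spontaneous breaking of $P$ can induce only a finite coefficient $\delta Z_2$ for it.

At one loop, wave-function renormalization and gauge-boson exchange leave this coupling proportional to $M_d$. In the remaining vertex graphs, $H_2$ attaches to an internal $Q$–$u^c$ line through $Y\Pi$. Doublet exchange then needs $H_1$–$H_2$ mixing, and gives a term of order $r\,Y\Pi Y^\dagger Z/16\pi^2$, which is negligible. Triplet exchange gives

$$\delta Z_2=-2\,h_LY^*\Pi h_R\int\frac{d^4p_E}{(2\pi)^4}\,\frac1{p^2}\Big[(p^2+\mathcal M^2)^{-1}\Big]_{\chi_q\chi'_q}.\tag{32}$$

Here $\mathcal M^2$ is the mass matrix of the two quark-colour triplets, and the factor 2 comes from the colour $\epsilon$ tensors. Let $\mathcal M^2$ have eigenvalues $m_+^2\ge m_-^2$ and mixing angle $\theta$. The integral has modulus $|\sin2\theta|\ln(m_+^2/m_-^2)/32\pi^2$, so

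$$\|\delta Z_2\|\le\frac{|\sin2\theta|}{16\pi^2}\,\ln\frac{m_+^2}{m_-^2}\;\|h_L\|\,\|h_R\|\,\frac{m_\tau}{u_1}.\tag{33}$$

For the potential of Eq. (12), $\theta=0$ before electroweak breaking. More generally, TeV-mass liptons with $v\sim v'\sim100$ TeV correspond to $\|h_{L,R}\|\sim10^{-2}$. Even for maximal mixing, Eq. (33) is then of order $10^{-8}$.

Loops also correct Eq. (9); such corrections to q-$\ell$ mass relations were considered in Ref. [14]. We give only power-counting estimates for them.

- Gauge thresholds and the running above $m_H$ should change the $I_i$ by several per cent. This is well inside the margins in the table for $\Lambda\ge10$ TeV.
- Lipton thresholds shift entries of $M_e$ by about $\|h_{L,R}\|^2m_\tau/16\pi^2$. This is around 1 keV for the couplings above, but would matter for the electron if these couplings exceeded about 0.1.

For a degenerate doublet, the one-loop formula of Ref. [3] for $\mu\to e\gamma$ is dominated by one chirality and reduces to

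$$B(\mu\to e\gamma)\simeq\frac{\alpha\,|(\rho_e^\dagger\rho_e)_{e\mu}|^2}{768\pi G_F^2m_H^4}\simeq2\times10^{-13}\left(\frac{1\ \mathrm{TeV}}{m_H}\right)^4 .\tag{34}$$

Given Eq. (31), this is far below the limit of $1.5\times10^{-13}$ [15].

#### 3.3.4 The heavy scalars

The leptonic decays of $H^0$ provide a direct test. Equation (28) gives

$$\Gamma(\tau\mu):\Gamma(\mu\mu):\Gamma(\tau\tau)\simeq0.80:0.19:0.01 .\tag{35}$$

To within a few per cent,

$$\frac{\Gamma(H^0\to\tau\mu)}{\Gamma(H^0\to\mu\mu)}\simeq\left(\frac{m_em_\tau}{m_um_c}\right)^2-1 .\tag{36}$$

A ratio of Higgs decay widths is thus determined by four fermion masses at $\Lambda$.

As in Higgs sectors B and C, the scalars carrying quark colour contribute to meson mixing. The triplets do so through box graphs and the sextet at tree level. Their squared masses are $\lambda_3(v^2+v'^2)$ and $\lambda_5\mu_0^2$, and these effects decouple as $\Lambda$ is raised.

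## 4. Conclusion

A single $Z_2$ symmetry turns the approximate down-quark flavour conservation found in Ref. [2] into an exact tree-level property of the neutral Higgs sector, compatible with the see-saw mechanism. The same symmetry makes the two-doublet theory predictive. The ratio of doublet VEVs and all flavour-changing neutral Higgs couplings are explicit functions of the up-quark and charged-lepton masses. Those masses must obey Eq. (16), and they do.

The construction requires Majorana neutrinos and a second pair of triplets. Its second doublet must be heavier than about 3 TeV, so the 100 GeV scalars contemplated in Ref. [2] are not available here. The hierarchy $u\ll\Lambda$ remains an input, and we have not studied the cosmology. Our uniqueness result does not cover symmetries that distinguish the left-handed quark generations.

An observation of $\tau\to3\mu$ would determine $m_H$ through Eq. (30), with only weak dependence on $\Lambda$. The decays in Eq. (35) would then test the theory.
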